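\documentclass[a4paper,10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\QB{QB}
\DeclareMathOperator\wt{wt}
\DeclareMathOperator\inv{inv}
\DeclareMathOperator\Inv{Inv}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\conv{conv}
\DeclareMathOperator\LP{LP}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\WT{W_{\mathcal T}}
\def\dom{\mathrm{dom}}
\def\af{\mathrm{af}}
\def\pair#1#2{\langle #1,#2\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{situation}[equation]{Situation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\title{Bruhat order and Demazure products for Kac--Moody affine Weyl semigroups}
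\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For an arbitrary Kac--Moody root datum, we describe the Bruhat order of the affine Weyl semigroup by means of the quantum Bruhat graph, and we prove that Demazure products exist and obey Schremmer's formula. Compared with finite type, the Bruhat criterion acquires one convexity condition, which is needed only on the boundary of the Tits cone. As an application, we prove the conjectures of Muthiah and Pusk\'as on products in Kac--Moody affine Hecke algebras.
\end{abstract}

\section{Introduction}
Every Coxeter group carries a Bruhat order and a Demazure product, both defined through reduced words. For an extended affine Weyl group $W\ltimes X_\ast$, Schremmer \cite[Theorems 1.1 and 1.2]{Sch} expressed both in terms of the quantum Bruhat graph of the finite group $W$. For Demazure products, this extended work of He and Nie \cite{HN}.

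Now let $W$ be the Weyl group of any Kac--Moody root datum, and let $\mathcal T\subseteq X_\ast$ be the integral Tits cone. In the theory of Kac--Moody groups over local fields \cite{BKP,BGR}, the affine Weyl group is replaced by the semigroup
\[\WT=\{w\varepsilon^\mu\mid w\in W,\ \mu\in\mathcal T\},\]
which indexes the standard basis $\{T_x\}$ of the Iwahori--Hecke algebra. This semigroup has a Bruhat order and a length function \cite{BKP,Mut,MO}. The order is graded and has finite intervals \cite{Phi,HP}. However, for infinite $W$ there are no reduced words, and even the existence of a Demazure product is a problem.

Two candidates have been proposed. Muthiah and Pusk\'as \cite{MP} conjectured that $T_xT_y$ is, modulo $q$ and up to sign, a single basis element. Dean \cite{Dea} took Schremmer's formula as a definition. In type $\widehat{SL}_2$, he proved that it is well defined in non-zero level and associative in level greater than one. Dean's thesis \cite{DeaT} is devoted to the same subject. We have not consulted its text, and it may contain further affine cases of Theorems \ref{thm:A} and \ref{thm:C}.

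Our results hold for every Kac--Moody root datum, symmetrizable or not, and for all elements of $\WT$. The first one provides the weight function. It is due to Postnikov \cite{Pos} for finite $W$ and to Dean for $\widehat{SL}_2$; the general case is recorded as conjectural in \cite[Section 1]{HP}.

\begin{theorem}\label{thm:A}
Let $u,v\in W$. All shortest paths from $u$ to $v$ in the quantum Bruhat graph have the same weight $\wt(u\Rightarrow v)$, and every path from $u$ to $v$ has weight $\geq\wt(u\Rightarrow v)$.
\end{theorem}

\begin{theorem}[Cf.\ Theorem \ref{thm:bruhat}]\label{thm:B}
Let $x_1=w_1\varepsilon^{\mu_1}$ and $x_2=w_2\varepsilon^{\mu_2}$ lie in $\WT$. Then $x_1\leq x_2$ if and only if $\mu_1$ lies in the convex hull of $W\mu_2$ and every $v_1\in W$ admits some $v_2\in W$ with
\[v_1^{-1}\mu_1+\wt(v_2\Rightarrow v_1)+\wt(w_1v_1\Rightarrow w_2v_2)\leq v_2^{-1}\mu_2.\]
The convexity condition is redundant if $\mu_2$ has finite stabilizer in $W$.
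\end{theorem}
The last assertion is sharp (Remark \ref{rem:sharp}), and it suffices to test one explicit pair $(v_1,v_2)$ (Corollary \ref{cor:generic}). In the next statement, $d$ is the distance in the quantum Bruhat graph and $\LP(x)$ is the set of length positive elements (Definition \ref{def:triple}).

\begin{theorem}\label{thm:C}
Let $x_1=w_1\varepsilon^{\mu_1}$ and $x_2=w_2\varepsilon^{\mu_2}$ lie in $\WT$.
\begin{enumerate}[(a)]
\item The set $\{x_1'x_2'\mid x_1'\leq x_1,\ x_2'\leq x_2\}$ has a greatest element $x_1\ast x_2$. It can be written both as $x_1'x_2$ with $x_1'\leq x_1$ and as $x_1x_2'$ with $x_2'\leq x_2$. The operation $\ast$ is associative.
\item If $(v_1,v_2)\in\LP(x_1)\times\LP(x_2)$ minimizes $d(v_1\Rightarrow w_2v_2)$, then
\begin{align*}
x_1\ast x_2&=w_1v_1v_2^{-1}\varepsilon^{v_2v_1^{-1}\mu_1+\mu_2-v_2\wt(v_1\Rightarrow w_2v_2)},\\
\ell(x_1\ast x_2)&=\ell(x_1)+\ell(x_2)-d(v_1\Rightarrow w_2v_2).
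\end{align*}
The set $\LP(x_1\ast x_2)$ consists of the second entries of the minimizing pairs.
\end{enumerate}
\end{theorem}
For finite $W$, Theorems \ref{thm:B} and \ref{thm:C} are Schremmer's theorems, which our proofs do not use. As an application, we show that the two candidates for the Demazure product agree.

\begin{theorem}\label{thm:D}
Let $x,y\in\WT$, write $T_xT_y=\sum_z c_{x,y}^zT_z$, and let $N$ be the cardinality of $\Inv(x)\cap\Inv(y^{-1})$.
\begin{enumerate}[(a)]
\item We have $c_{x,y}^z\in\Z_{\geq0}[q-1]$, and $c_{x,y}^z\neq0$ implies $xy\leq z\leq x\ast y$.
\item We have $T_xT_y\equiv(-1)^{\ell(x)+\ell(y)-\ell(x\ast y)}T_{x\ast y}\pmod q$.
\item We have $c_{x,y}^{xy}=q^N$, and $c_{x,y}^{xr_ay}\neq0$ for all $a\in\Inv(x)\cap\Inv(y^{-1})$. At most $2^N$ coefficients are non-zero. If $N=0$, then $T_xT_y=T_{xy}$. If $N=1$, then $T_xT_y=qT_{xy}+(q-1)T_{xr_ay}$.
\end{enumerate}
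\end{theorem}
Part (b) proves \cite[Conjecture 7.3]{MP}. Parts (a) and (c) prove the conjecture on supports in \cite[Section 1.4]{MP}. Positivity was conjectured in \cite{BGR}, and proved by Bardy-Panse and Rousseau \cite{BR} under a genericity assumption that covers the affine and strictly hyperbolic types. Those two papers allow unequal parameters, which we do not treat. Nor do we treat the parabolic refinements of the criterion in \cite[Section 4]{Sch}.

The arguments in \cite{Sch} rely on the Coxeter structure of the affine Weyl group, through cancellation of large translations and the known existence of Demazure products. We work instead with a partial order on triples $(u,\lambda,v)$. From \cite{Sch} we take length positivity, the easy direction of the criterion, and the use of maximal inversions and of maximal roots with negative length functional. The difficult direction ends with an adaptation of Kac's description of the weights of an integrable module \cite[Proposition 11.2]{Kac}. Our multiplication formula is modelled on alcove walks \cite{Ram} and lexicographic $\lambda$-chains \cite{LP}.

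\section{Kac--Moody affine root system}
Let $X_\ast$ be a lattice. Fix a finite, linearly independent set $\Delta\subseteq\Hom(X_\ast,\Z)$ of simple roots, and linearly independent simple coroots $\alpha^\vee\in X_\ast$, such that $(\pair{\alpha^\vee}\beta)_{\alpha,\beta\in\Delta}$ is a generalized Cartan matrix. Let $(W,S)$ be the Weyl group and $\Phi=\Phi^+\sqcup\Phi^-$ the set of real roots. The symbols $\Phi^\pm$ also denote the indicator functions of these sets. Fix a rational weight $\rho$ with $\pair{\alpha^\vee}\rho=1$ for $\alpha\in\Delta$.

We write $\mu\leq\mu'$ if $\mu'-\mu$ is a sum of simple coroots. The \emph{support} of a linear combination of simple coroots is the set of $\alpha\in\Delta$ with non-zero coefficient, viewed as a subdiagram of the Dynkin diagram. For $w\in W$, put $\inv(w)=\Phi^+\cap w\Phi^-$. We use the following standard facts.
\begin{enumerate}[(W1)]
\item If $u\leq w_1w_2$, then $u$ is a length additive product $u_1u_2$ with $u_i\leq w_i$ (the subword property). Given $w_1,w_2$, there is $z\leq w_2$ such that $w_1z$ is length additive and $u_1u_2\leq w_1z$ for all $u_i\leq w_i$ \cite[Lemma 1]{He}.
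\item For $\alpha,\beta\in\Phi$, the integers $\pair{\alpha^\vee}\beta$ and $\pair{\beta^\vee}\alpha$ have the same sign \cite[Lemma 1.1.10]{Bar}.
\item Let $R\subseteq\Delta$ be connected. Then $W_R$ is infinite if and only if some $0\neq d\geq0$ supported in $R$ satisfies $\pair d\alpha\leq0$ for all $\alpha\in R$. In this case, if $e$ is a non-negative real combination of the coroots of $R$ with $\pair e\alpha\geq0$ for all $\alpha\in R$, then $\pair e\alpha=0$ for all $\alpha\in R$ \cite[Theorem 4.3]{Kac}.
\end{enumerate}
The Tits cone $\mathcal T$ consists of the $\mu\in X_\ast$ that are negative on only finitely many positive roots. These are exactly the coweights that have a dominant conjugate $\mu^\dom$, and all conjugates of $\mu$ are $\leq\mu^\dom$.

For dominant $\Lambda$, let $P(\Lambda)$ be the set of all $\Lambda-d$, where $d$ is a non-negative real combination of simple coroots such that each connected component of $\supp d$ contains some $\alpha$ with $\pair\Lambda\alpha>0$. This is Kac's non-degeneracy condition.

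\begin{lemma}\label{lem:P}
We have $\conv(W\Lambda)\subseteq P(\Lambda)$ and $P(\Lambda_1)+P(\Lambda_2)\subseteq P(\Lambda_1+\Lambda_2)$.
\end{lemma}
\begin{proof}
The support of a sum of non-negative combinations is the union of the supports. This gives the second claim and the convexity of $P(\Lambda)$. We show $w\Lambda\in P(\Lambda)$ by induction on $\ell(w)$. If $\alpha\in\Delta$ and $s_\alpha w>w$, then $s_\alpha w\Lambda=w\Lambda-m\alpha^\vee$ with $m=\pair{w\Lambda}\alpha\geq0$. If $m>0$, then either $\pair\Lambda\alpha>0$, or $\pair{\Lambda-w\Lambda}\alpha<0$ and $\alpha$ is adjacent to $\supp(\Lambda-w\Lambda)$.
\end{proof}

The affine roots are $\Phi_\af=\Phi\times\Z$, and $(\alpha,k)$ is positive if $k\geq\Phi^-(\alpha)$. As in \cite{Sch}, the group $W\ltimes X_\ast$ acts by $w\varepsilon^\mu(\alpha,k)=(w\alpha,k-\pair\mu\alpha)$, and $r_{(\alpha,k)}=s_\alpha\varepsilon^{k\alpha^\vee}$. Let $\Inv(x)$ be the set of positive affine roots that $x$ makes negative.

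If $x=w\varepsilon^\mu\in\WT$ and $a=(\alpha,k)\in\Inv(x)$, then $0\leq k\leq\pair\mu\alpha$. So the translation part $s_\alpha\mu+k\alpha^\vee$ of $xr_a$ lies between $\mu$ and $s_\alpha\mu$, and $xr_a\in\WT$. The \emph{Bruhat order} on $\WT$ is generated by these relations $xr_a<x$, cf.\ \cite{BKP,Mut}. Equivalently, it is generated by $r_ax<x$ for $a\in\Inv(x^{-1})$. In particular,
\begin{equation}\label{eq:conv}
w\varepsilon^\mu\leq w'\varepsilon^{\mu'}\implies\mu\in\conv(W\mu').
\end{equation}

\begin{lemma}\label{lem:lifting}
For $s\in S$, the maps sending $x$ to $\min(x,xs)$, $\max(x,xs)$, $\min(x,sx)$ and $\max(x,sx)$ preserve the Bruhat order.
\end{lemma}
\begin{proof}
The reflection $s=s_\alpha$ permutes the positive affine roots other than $(\alpha,0)$. So a generating relation $x<x'$ gives $xs<x's$ unless $x'=xs$, and $sx<sx'$ unless $x'=sx$.
\end{proof}

\begin{definition}\label{def:triple}
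A \emph{triple} is an element $t=(u,\lambda,v)\in W\times X_\ast\times W$. It \emph{represents} $u\varepsilon^\lambda v^{-1}$. For $\alpha\in\Phi$ and $z\in W$, put
\begin{gather*}
\ell(t)=\ell(u)+\pair\lambda{2\rho}-\ell(v),\qquad
\ell(t,\alpha)=\pair\lambda\alpha+\Phi^+(v\alpha)-\Phi^+(u\alpha),\\
tz=(uz,z^{-1}\lambda,vz).
\end{gather*}
We call $t$ \emph{positive} if $\ell(t,\alpha)\geq0$ for all $\alpha\in\Phi^+$. We call $t$ \emph{dominant} if $\lambda$ is dominant and $v\alpha\in\Phi^+$ for all $\alpha\in\Phi^+$ with $\pair\lambda\alpha=0$.

The representatives of $x=w\varepsilon^\mu$ are the triples $x^v=(wv,v^{-1}\mu,v)$. We put $\ell(x,\alpha)=\ell(x^1,\alpha)$ and $\LP(x)=\{v\in W\mid x^v\text{ is positive}\}$.
\end{definition}
Note that $\ell(t,-\alpha)=-\ell(t,\alpha)$ and $\ell(tz,\alpha)=\ell(t,z\alpha)$. For $\eta\in\Phi^+$ and $k\geq1$, we have
\begin{equation}\label{eq:inv}
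(-\eta,k)\in\Inv(x)\iff k\leq-\ell(x,\eta).
\end{equation}
Dominant triples are positive. Each $x\in\WT$ has a dominant representative: take $v$ shortest with $v^{-1}\mu$ dominant. Since $z\Phi^+=(\Phi^+\setminus\inv(z))\sqcup-\inv(z)$, we get
\begin{equation}\label{eq:LP}
\text{for positive }t:\qquad tz\text{ is positive}\iff\ell(t,\eta)=0\text{ for all }\eta\in\inv(z).
\end{equation}
Induction on $\ell(z)$ gives $\ell(tz)=\ell(t)-2\sum_{\eta\in\inv(z)}\ell(t,\eta)$. Hence the positive representatives of $x\in\WT$ are exactly those of maximal length. This maximum is the length $\ell(x)$ of \cite{MO}.

\section{Quantum Bruhat graph}
For $\beta\in\Phi^+$, pairing $\rho-s_\beta\rho=\sum_{\eta\in\inv(s_\beta)}\eta$ with $\beta^\vee$ gives
\begin{equation}\label{eq:quantum}
\pair{\beta^\vee}{2\rho}=\sum_{\eta\in\inv(s_\beta)}\pair{\beta^\vee}\eta\geq\ell(s_\beta)+1.
\end{equation}
The root $\beta$ is \emph{quantum} if equality holds, that is, if $\pair{\beta^\vee}\eta=1$ for all $\eta\in\inv(s_\beta)\setminus\{\beta\}$. Simple roots are quantum.

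The \emph{quantum Bruhat graph} $\QB(W)$ has vertex set $W$, cf.\ \cite{BFP,Dea}. For $\beta\in\Phi^+$, it has a \emph{Bruhat edge} $u\to us_\beta$ of weight $0$ if $\ell(us_\beta)=\ell(u)+1$. It has a \emph{quantum edge} $u\to us_\beta$ of weight $\beta^\vee$ if $\ell(us_\beta)=\ell(u)+1-\pair{\beta^\vee}{2\rho}$. By \eqref{eq:quantum}, the latter means that $\beta$ is quantum and $u=(us_\beta)s_\beta$ is length additive. In both cases the weight is $\Phi^-(u\beta)\beta^\vee$. A path $p$ from $u$ to $v$ with $\ell(p)$ edges satisfies
\begin{equation}\label{eq:2rho}
\pair{\wt(p)}{2\rho}=\ell(p)+\ell(u)-\ell(v).
\end{equation}
We write $d(u\Rightarrow v)$ for the least possible $\ell(p)$.

\subsection{Factorizations into reflections}
The \emph{weight} of a factorization $w=s_{\beta_1}\cdots s_{\beta_k}$ with $\beta_j\in\Phi^+$ is $\sum_j\beta_j^\vee$. The factorization is \emph{quantum} if it is length additive and all $\beta_j$ are quantum. Let $\mathcal R(d)$ be the set of elements with a factorization of weight $\leq d$. These sets are combinatorial curve neighbourhoods, cf.\ \cite{BM}.

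\begin{proposition}\label{prop:fact}
If $u\leq w\in\mathcal R(d)$, then $u$ has a quantum factorization of weight $\leq d$.
\end{proposition}
\begin{proof}
We may assume that $w=s_{\beta_1}\cdots s_{\beta_k}$ has weight exactly $d$, and we use induction on $\pair d\rho$. If $k\geq2$, split the factorization into two non-empty parts, and apply (W1) and the inductive hypothesis. The case $k=0$ and the case of one simple root are trivial.

So let $w=s_\beta$ with $\beta$ not simple. Choose $\alpha\in\Delta$ with $m=\pair{\beta^\vee}\alpha\geq1$, and put $s=s_\alpha$ and $\gamma=s\beta$. Then $\beta^\vee=\gamma^\vee+m\alpha^\vee$ and $w=ss_\gamma s$. By (W1), $u$ is a length additive product $e_1u'e_2$ with $e_i\in\{1,s\}$ and $u'\leq s_\gamma$. By induction, $u'$ has a quantum factorization of weight $d'\leq\gamma^\vee$, say with $n$ factors. Adding $e_1$ and $e_2$ finishes the proof, unless $e_1=e_2=s$, $m=1$, and $d'$ and $\gamma^\vee$ have the same $\alpha^\vee$-coefficient. In this remaining case, $n\geq1$ and $\pair{d'}\alpha\geq\pair{\gamma^\vee}\alpha=-1$.

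Cut the factorization of $u'$ at the $p\geq0$ factors equal to $s$. This gives $u=su_0su_1\cdots su_ps$, where the blocks $u_j$ have weights $d_j$ and do not contain the factor $s$. Since $2p+\sum_j\pair{d_j}\alpha\geq-1$, some $j$ satisfies $\pair{d_j}\alpha\geq-1$. Conjugating each factor of $u_j$ by $s$ gives a factorization of $su_js$ of weight $sd_j\leq d_j+\alpha^\vee$. We obtain a factorization of $u$ with $n$ factors and weight $\leq d'+\alpha^\vee\leq\beta^\vee$.

If $n\geq2$, the first paragraph applies to this factorization. If $n=1$, then $u=s_\eta$ with $\eta^\vee\leq d'+\alpha^\vee$, and
\[\ell(s_\eta)=\ell(u')+2=\pair{d'}{2\rho}+1\geq\pair{\eta^\vee}{2\rho}-1.\]
So $\eta$ is quantum.
\end{proof}

Let $\mathcal W(u,v)$ be the set of all $d$ such that some path from $u$ to $v$ has weight $\leq d$. A path is \emph{down-up} if its quantum edges precede its Bruhat edges. For finite $W$, such paths appear in \cite[Proposition 4.11]{MV}. Write $[1,v]=\{u\in W\mid u\leq v\}$.

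\begin{corollary}\label{cor:paths}
We have $d\in\mathcal W(u,v)$ if and only if $u\in[1,v]\cdot\mathcal R(d)$. In this case, some down-up path from $u$ to $v$ has weight $\leq d$. Moreover:
\begin{enumerate}[(a)]
\item $\Phi^-(u\beta)\beta^\vee\in\mathcal W(u,us_\beta)$ for all $\beta\in\Phi^+$.
\item If $s\in S$ and $sv<v$, then $\mathcal W(u,v)=\mathcal W(\min(u,su),sv)$.
\end{enumerate}
\end{corollary}
\begin{proof}
By (W1) and Proposition \ref{prop:fact}, the set $[1,v]\cdot\mathcal R(d)$ is a lower set for the Bruhat order. Following a path backwards from $v$ now shows that $d\in\mathcal W(u,v)$ implies $u\in[1,v]\cdot\mathcal R(d)$. Conversely, such an element $u$ is a length additive product $u_1u_2$, where $u_1\leq v$ and $u_2$ has a quantum factorization of weight $\leq d$. Removing its factors from the right gives quantum edges from $u$ to $u_1$, and Bruhat edges lead from $u_1$ to $v$.

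For (a), use $u<us_\beta$ if $u\beta\in\Phi^+$, and $u=(us_\beta)s_\beta$ otherwise. Part (b) follows from $[1,v]=\{1,s\}\cdot[1,sv]$.
\end{proof}

\subsection{The weight function}
Let $f$ be an injective additive map from $\Z\Phi$ to an ordered field that is positive on $\Phi^+$. For instance, take a generic dominant real coweight. Put $h(u)=\max f(\inv(u))$ for $u\neq1$, and $h(1)=0$.

\begin{lemma}\label{lem:h}
If $u\leq v$, then $h(u)\leq h(v)$.
\end{lemma}
\begin{proof}
We may assume $u=s_\eta v$ with $\eta\in\inv(v)$. Let $\gamma\in\inv(u)$ and $m=\pair{\eta^\vee}\gamma$, so that $v^{-1}(\gamma-m\eta)\in\Phi^-$. If $m\leq0$, then $\gamma-m\eta\in\inv(v)$ and $f(\gamma-m\eta)\geq f(\gamma)$. If $m>0$, then $v^{-1}\gamma=v^{-1}(\gamma-m\eta)+mv^{-1}\eta$ is negative, so $\gamma\in\inv(v)$.
\end{proof}

The next statement generalizes the computation with maximal inversions in \cite[Section 3.3]{Sch}.

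\begin{proposition}\label{prop:max}
Suppose $h(u)>h(v)$. Let $\gamma\in\inv(u)$ satisfy $f(\gamma)=h(u)$, and put $\alpha=-u^{-1}\gamma$. Then
\[\mathcal W(u,v)=\alpha^\vee+\mathcal W(s_\gamma u,v).\]
\end{proposition}
\begin{proof}
Since $s_\gamma u=us_\alpha$, Corollary \ref{cor:paths}(a) gives ``$\supseteq$''. We prove ``$\subseteq$'' by induction on $\ell(u)$. Take a down-up path from $u$ to $v$ of weight $\leq d$. By Lemma \ref{lem:h}, $u\not\leq v$, so the path starts with a quantum edge $u\to u'=us_\beta$. If $\beta=\alpha$, we are done. Otherwise $\eta=-u\beta\in\inv(u)$ satisfies $f(\eta)<f(\gamma)$.

We claim that $s_\beta\alpha\in\Phi^+$. If not, then $\pair{\beta^\vee}\alpha=1$ and $\beta-\alpha\in\inv(s_\beta)$. By length additivity, $u(\beta-\alpha)=\gamma-\eta$ is then a negative root, although $f$ is positive on it. This proves the claim, so $\gamma\in\inv(u')\subseteq\inv(u)$.

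Put $k=\pair{\alpha^\vee}\beta=\pair{\gamma^\vee}\eta$. The inductive hypothesis for $u'$ gives
\[d-\beta^\vee-s_\beta\alpha^\vee=d-\alpha^\vee+(k-1)\beta^\vee\in\mathcal W(s_\gamma u',v).\]
It remains to see that $(1-k)\beta^\vee\in\mathcal W(s_\gamma u,s_\gamma us_\beta)$. For $k\leq0$, this follows from Corollary \ref{cor:paths}(a). For $k\geq1$, the root $s_\gamma u\beta=k\gamma-\eta$ is positive, since $f$ is positive on it. This settles $k=1$.

Finally, $k\geq2$ is impossible. Indeed, $s_\beta\alpha\in\Phi^+$ and (W2) would imply that $\alpha-\beta$ is a sum of simple roots. Then $u^{-1}(k\gamma-\eta)=\beta-k\alpha$ is negative, so $k\gamma-\eta\in\inv(u)$. But $f(k\gamma-\eta)>f(\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We show that $\mathcal W(u,v)$ has a least element. Corollary \ref{cor:paths}(b) reduces this to $v=1$, where it follows from Proposition \ref{prop:max} by induction on $\ell(u)$. By \eqref{eq:2rho}, the paths of this least weight are exactly the shortest paths.
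\end{proof}
In particular, $\wt$ satisfies the triangle inequality, $\wt(u\Rightarrow v)=0$ is equivalent to $u\leq v$, and some shortest path is down-up. From now on, we read Corollary \ref{cor:paths} and Proposition \ref{prop:max} as statements on $\wt$.

\section{Bruhat order}
\subsection{A criterion}
\begin{theorem}\label{thm:bruhat}
Let $x=w\varepsilon^\mu$ and $x'=w'\varepsilon^{\mu'}$ lie in $\WT$. Consider the inequality
\begin{equation}\label{eq:crit}
v^{-1}\mu+\wt(v'\Rightarrow v)+\wt(wv\Rightarrow w'v')\leq(v')^{-1}\mu'.
\end{equation}
The following are equivalent.
\begin{enumerate}[(1)]
\item $x\leq x'$.
\item $\mu\in\conv(W\mu')$, and for every $v\in W$ some $v'\in W$ satisfies \eqref{eq:crit}.
\item $\mu^\dom\in P((\mu')^\dom)$, and \eqref{eq:crit} holds for some $v\in\LP(x)$ and some $v'\in W$.
\end{enumerate}
If $\mu'$ has finite stabilizer, the first condition may be omitted in (2) and in (3).
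\end{theorem}

We encode \eqref{eq:crit} as an order on triples:
\[(u,\lambda,v)\preceq(u',\lambda',v')\iff\lambda+\wt(u\Rightarrow u')+\wt(v'\Rightarrow v)\leq\lambda'.\]
This relation is transitive. By \eqref{eq:2rho}, if $t\preceq t'$ and $t\neq t'$, then $\ell(t')-\ell(t)$ is a positive integer. For $x\in\WT$, put
\[D(x)=\{t\mid t\preceq x^v\text{ for some }v\in W\}.\]
Thus \eqref{eq:crit} is solvable in $v'$ if and only if $x^v\in D(x')$. The elements of maximal length in $D(x)$ are the positive representatives of $x$, so $D(x)$ determines $x$.

\subsection{Proof of the criterion}
We begin with the easy direction, where the calculation of \cite[Section 4.2]{Sch} carries over.

\begin{lemma}\label{lem:easy}
If $x<x'$, then $D(x)\subseteq D(x')$ and $\ell(x')-\ell(x)\in\Z_{>0}$.
\end{lemma}
\begin{proof}
We may assume $x'=xr_{(\alpha,k)}$ with $k\geq\Phi^-(\alpha)$ and $k-\pair\mu\alpha\geq\Phi^-(w\alpha)$. Let $v\in W$. If $\beta=v^{-1}\alpha$ is positive, then
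\[(x')^v=(wvs_\beta,\ v^{-1}\mu+(k-\pair\mu\alpha)\beta^\vee,\ v).\]
If $\beta=-v^{-1}\alpha$ is positive, then $(x')^{vs_\beta}=(wv,v^{-1}\mu+k\beta^\vee,vs_\beta)$. By Corollary \ref{cor:paths}(a), the triple in question is strictly greater than $x^v$.
\end{proof}

For $t=(u,\lambda,v)$ and $\beta\in\Phi^+$, we define
\[L_\beta t=(us_\beta,\ \lambda-\Phi^+(u\beta)\beta^\vee,\ v),\qquad R_\beta t=(u,\ \lambda-\Phi^-(v\beta)\beta^\vee,\ vs_\beta).\]
Both triples are $\preceq t$ by Corollary \ref{cor:paths}(a).

\begin{lemma}\label{lem:LR}
Let $t$ represent $x\in\WT$, and let $\beta\in\Phi^+$.
\begin{enumerate}[(a)]
\item $R_\beta t$ represents $xr_a$ for $a=(v\beta,\Phi^-(v\beta))$. If $\ell(t,\beta)>0$, then $L_\beta t$ and $R_\beta t$ represent elements $<x$.
\item If $\ell(t,\beta)\leq0$, then $L_\beta t\preceq ts_\beta$ and $R_\beta t\preceq ts_\beta$.
\item If $\ell(t,\beta)<0$, then $t\preceq R_\beta(ts_\beta)\preceq ts_\beta$.
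\end{enumerate}
\end{lemma}
\begin{proof}
The first claim is a direct computation. Similarly, $L_\beta t$ represents $r_bx$ for $b=(-u\beta,\Phi^+(u\beta))$. Each of the conditions $a\in\Inv(x)$ and $b\in\Inv(x^{-1})$ is equivalent to $\ell(t,\beta)>0$. This gives (a).

The triples $R_\beta(ts_\beta)$ and $L_\beta(ts_\beta)$ arise from $L_\beta t$ and $R_\beta t$, respectively, by adding $-\ell(t,\beta)\beta^\vee$ to the middle entry. This gives (b). Finally,
\[R_\beta(ts_\beta)=\bigl(us_\beta,\ \lambda+(\Phi^-(u\beta)-1-\ell(t,\beta))\beta^\vee,\ v\bigr),\]
which gives (c).
\end{proof}
Iterating (c), we see that every element of $D(x)$ lies below a positive representative of $x$.

\begin{lemma}\label{lem:descent}
Let $t=(u,\lambda,v)\in D(x')$. Among all $y\leq x'$ with $t\in D(y)$, choose one of minimal length. Let $t'$ be a representative of $y$.
\begin{enumerate}[(a)]
\item If $t\preceq t'$, then $t'$ is positive.
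\item If $t\preceq L_\beta t'$ or $t\preceq R_\beta t'$, then $\ell(t',\beta)=0$ and $t\preceq t's_\beta$.
\item Some representative $t'\succeq t$ of $y$ has last entry $v$, and some such representative has first entry $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
The minimum exists because $\ell(y)\geq\ell(t)$. If $t\preceq t'$ and $\ell(t',\beta)<0$ for some $\beta\in\Phi^+$, then $t\preceq R_\beta(t's_\beta)$, and this triple represents an element $<y$. This contradiction proves (a). In (b), we have $\ell(t',\beta)\geq0$ by (a) and $\ell(t',\beta)\leq0$ by minimality, so Lemma \ref{lem:LR}(b) applies.

For (c), choose $t'=(u',\lambda',v')\succeq t$ with $d(v'\Rightarrow v)$ minimal. If $v'\neq v$, let $v'\to v's_\beta$ be the first edge of a shortest path to $v$. Then $t\preceq R_\beta t'$, so $t\preceq t's_\beta$, a contradiction. For the other claim, minimize $d(u\Rightarrow u')$, and use the last edge and $L_\beta$.
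\end{proof}

The proof of the next lemma uses a rank one version of Peterson's projection, cf.\ \cite{LS}.

\begin{lemma}\label{lem:oneLP}
If $D(x')$ contains one positive representative of $x\in\WT$, then $D(x)\subseteq D(x')$.
\end{lemma}
\begin{proof}
It suffices to show that $D(x')$ contains all positive representatives. By \eqref{eq:LP}, this follows from the following claim: if $t=(u,\lambda,v)\in D(x')$, $\alpha\in\Delta$ and $\ell(t,\alpha)=0$, then $ts\in D(x')$ for $s=s_\alpha$.

Order pairs by declaring $(u,\lambda)\leq(u',\lambda')$ if $\lambda+\wt(u\Rightarrow u')\leq\lambda'$. This order is generated by the \emph{steps} $(u,\lambda)\to(us_\beta,\lambda+\Phi^-(u\beta)\beta^\vee)$ for $\beta\in\Phi^+$; note that two consecutive steps along a simple root add its coroot. Define the \emph{level} of $z=(u,\lambda)$ as $\kappa(z)=\pair\lambda\alpha-\Phi^+(u\alpha)$. A step along $\alpha$ raises the level by one. The set $\{u,us\}\times(\lambda+\Z\alpha^\vee)$ is therefore a chain with exactly one element $z^{(k)}$ of each level $k\in\Z$.

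We show that $z\leq z'$ implies $z^{(k)}\leq(z')^{(k)}$. It suffices to treat a step $z\to z'$ along some $\beta\neq\alpha$. For $m\in\Z$, the maps
\[(u,\lambda)\mapsto(u,\lambda+m\alpha^\vee)\quad\text{and}\quad(u,\lambda)\mapsto(us,s\lambda+m\alpha^\vee)\]
preserve each of the above chains and send our step to a step. They act on levels by $\kappa\mapsto\kappa+2m$ and $\kappa\mapsto2m-1-\kappa$. If $\kappa(z)=\kappa(z')$, one of these maps sends both pairs to level $k$. Otherwise, one of them sends $z$ to level $k$ or $k+1$, and $z'$ to a strictly smaller level. In either case, $z^{(k)}\leq(z')^{(k)}$.

Now we prove the claim. By Lemmas \ref{lem:easy} and \ref{lem:descent}, we may assume $t=(z,v)\preceq t'=(z',v)$, where $t'$ is a positive representative of $x'$. Put $k=-\Phi^-(v\alpha)$. Then
\[ts=(z^{(k)},vs)\preceq t'':=((z')^{(k)},vs),\qquad\ell(t'',\alpha)=0.\]
If $\ell(t',\alpha)=0$, then $t''=t's$. Otherwise $\ell(R_\alpha t',\alpha)=\ell(t',\alpha)-1\geq0$, so $t''\preceq R_\alpha t'\preceq t'$. In both cases, $ts\in D(x')$.
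\end{proof}

We come to the main step. The auxiliary coweight $\Lambda$ will be useful for Demazure products.

\begin{proposition}\label{prop:key}
Let $x=w\varepsilon^\mu$ and $x'=w'\varepsilon^{\mu'}$ lie in $\WT$. Suppose that $D(x)\subseteq D(x')$, and that $\mu^\dom,(\mu')^\dom\in P(\Lambda)$ for some dominant $\Lambda$. Then $x\leq x'$.
\end{proposition}
\begin{proof}
Let $t=(u,\lambda,v)$ be a dominant representative of $x$. We use induction on $\ell(v)$. Suppose $sv<v$ for some $s\in S$. Then $(u,\lambda,sv)$ is a dominant representative of $xs$, so $x<xs$. By Corollary \ref{cor:paths}(b), it lies in $D(x')\cup D(x's)=D(\max(x',x's))$. Lemma \ref{lem:oneLP} and induction give $xs\leq\max(x',x's)$. By Lemma \ref{lem:lifting}, $x\leq\min(x',x's)\leq x'$.

So let $v=1$. Choose $y\leq x'$ as in Lemma \ref{lem:descent}, with a positive representative $t'=(u',\nu,1)\succeq t$. Put $d=\nu-\lambda\geq\wt(u\Rightarrow u')$. It suffices to show $d=0$. Indeed, then $u\leq u'$, and Lemma \ref{lem:LR}(a), applied along a chain of Bruhat edges, gives $x=u\varepsilon^\lambda\leq u'\varepsilon^\lambda=y$ because $\lambda$ is dominant.

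By Corollary \ref{cor:paths}, (W1) and Proposition \ref{prop:fact}, we have $u\leq u'z$ for a length additive product $u'z$, where $z$ has a quantum factorization $s_{\beta_1}\cdots s_{\beta_k}$ of weight $d_0\leq d$. Put $z_j=s_{\beta_1}\cdots s_{\beta_j}$.

\textbf{Step 1.} We show by induction on $j$ that $\pair\nu{\beta_j}=0$ and $t\preceq t'z_j$. By the inductive hypothesis, $t'z_{j-1}=(u'z_{j-1},\nu,z_{j-1})$, and thus
\[L_{\beta_j}(t'z_{j-1})=(u'z_j,\ \nu-\beta_j^\vee,\ z_{j-1}).\]
This triple is $\succeq t$, since $\wt(u\Rightarrow u'z_j)\leq\sum_{i>j}\beta_i^\vee$ and $\wt(z_{j-1}\Rightarrow1)\leq\sum_{i<j}\beta_i^\vee$. Lemma \ref{lem:descent}(b) gives $t\preceq t'z_j$ and $0=\ell(t'z_{j-1},\beta_j)=\pair\nu{\beta_j}$.

\textbf{Step 2.} We show that $\pair\nu\alpha\leq0$ for all $\alpha\in\supp d$. By Step 1 and Lemma \ref{lem:descent}(a), both $t'$ and $t'z$ are positive. For $\eta\in\inv(z)$ we have $u'\eta\in\Phi^+$, so \eqref{eq:LP} gives $\pair\nu\eta=\ell(t',\eta)=0$. Reading a reduced word for $z$ from the left, we see that $\nu$ vanishes on every simple root occurring in it. These roots include $\supp d_0$, because $s_{\beta_j}\leq z$.

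If $\alpha\in\supp(d-d_0)$, then
\[\lambda+\wt(u\Rightarrow u's_\alpha)\leq\lambda+d_0+\Phi^-(u'\alpha)\alpha^\vee\leq\nu-\Phi^+(u'\alpha)\alpha^\vee.\]
This says $t\preceq L_\alpha t'$. Hence $\ell(t',\alpha)=0$, and so $\pair\nu\alpha\leq0$.

\textbf{Step 3.} Suppose $d\neq0$, and let $R$ be a connected component of $\supp d$. A subscript $R$ denotes the part of a combination of simple coroots that is supported in $R$. For $\alpha\in R$, we have $\pair{d_R}\alpha=\pair{\nu-\lambda}\alpha\leq0$. So $W_R$ is infinite by (W3).

Since $t'\in D(x')$, we have $\nu\leq(\mu')^\dom$. Thus $e=\Lambda-\nu$ is a non-negative combination of simple coroots. For $\alpha\in R$,
\[\pair{e_R}\alpha=\pair\Lambda\alpha+\pair{-\nu}\alpha+\pair{e_R-e}\alpha\]
is a sum of three non-negative terms. By (W3), they all vanish. So $\Lambda$ vanishes on $R$, and no root in $(\supp e)\setminus R$ is adjacent to $R$. Then $R$ is a connected component of $\supp(d+e)=\supp(\Lambda-\lambda)$, which contradicts $\lambda\in P(\Lambda)$.
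\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bruhat}]
The implication (1)$\Rightarrow$(2) follows from \eqref{eq:conv} and Lemma \ref{lem:easy}, and (2)$\Rightarrow$(3) from Lemma \ref{lem:P}. For (3)$\Rightarrow$(1), use Lemma \ref{lem:oneLP} and Proposition \ref{prop:key} with $\Lambda=(\mu')^\dom$.

For the last claim, assume only the second condition of (3). Lemma \ref{lem:oneLP} gives $d=\Lambda-\mu^\dom\geq0$. If $\Lambda$ vanishes on a component $R$ of $\supp d$, then $\pair{d_R}\alpha\leq0$ for all $\alpha\in R$. By (W3), the stabilizer of $\Lambda$ is then infinite.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $\Lambda$ be dominant with infinite stabilizer. By (W3), there is $0\neq d\geq0$ such that $-d$ is dominant and $\Lambda$ vanishes on $\supp d$. Then $D(\varepsilon^{\Lambda-d})\subseteq D(\varepsilon^\Lambda)$ by Lemma \ref{lem:oneLP}. But $\varepsilon^{\Lambda-d}\not\leq\varepsilon^\Lambda$, since $\Lambda-d\notin P(\Lambda)$. So the criterion of \cite{Sch}, taken literally, fails for every such $\Lambda$.
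\end{remark}

\section{Demazure product}
\subsection{Computation of Demazure products}
For triples $t_i=(u_i,\lambda_i,v_i)$, put
\[t_1\star t_2=(u_1,\ \lambda_1+\lambda_2-\wt(v_1\Rightarrow u_2),\ v_2).\]
This operation is associative, and it is monotone in each variable by the triangle inequality. By \eqref{eq:2rho},
\begin{equation}\label{eq:starlength}
\ell(t_1\star t_2)=\ell(t_1)+\ell(t_2)-d(v_1\Rightarrow u_2).
\end{equation}
For lower sets $D_1,D_2$ of triples, let $D_1\star D_2$ be the lower set generated by all $t_1\star t_2$ with $t_i\in D_i$. This operation is again associative. If $v_1=u_2$, then $t_1\star t_2$ represents the product of the elements represented by $t_1$ and $t_2$. Every representative of a product arises in this way, so
\begin{equation}\label{eq:incl}
D(x'y')\subseteq D(x)\star D(y)\qquad\text{for all }x'\leq x,\ y'\leq y.
\end{equation}
Our goal is to attain equality. We start with a special case.

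\begin{situation}\label{sit}
Let $y\in\WT$ have a dominant representative $t_y=(1,\lambda_y,v_y)$. Let $\F=\mathbb R(\epsilon,\epsilon')$, ordered so that $\epsilon>0$ is infinitesimal over $\mathbb R$ and $\epsilon'>0$ is infinitesimal over $\mathbb R(\epsilon)$. Choose a dominant real coweight $c$ that is injective on $\Z\Phi$. Put
\[p_y=\lambda_y+\epsilon v_y^{-1}c,\qquad f=\pair{p_y}{\cdot}.\]
Then $f$ is injective on $\Z\Phi$ and positive on $\Phi^+$, and we use it to define $h$. For $\eta\in\Phi^+$, we have $f(\eta)\notin\Z$ and $\ell(t_y,\eta)=\lfloor f(\eta)\rfloor$. By \eqref{eq:LP}, $t_yz$ is positive if and only if $h(z)<1$.
\end{situation}

\begin{lemma}\label{lem:fold}
Consider Situation \ref{sit} and an element $x\in\WT$.
\begin{enumerate}[(a)]
\item If $\ell(x,\eta)\geq0$ for all $\eta\in\Phi^+$ with $f(\eta)>1$, then $D(x)\star D(y)=D(xy)$.
\item Otherwise, let $\gamma$ maximize $f$ on the finite set $\{\gamma\in\Phi^+\mid\ell(x,\gamma)<0\}$, and put $r=r_{(-\gamma,1)}$. Then $xr<x$ and $D(x)\star D(y)=D(xr)\star D(y)$.
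\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:inv} and \eqref{eq:incl}, only the inclusions ``$\subseteq$'' need proof. The set $D(x)\star D(y)$ is generated by the triples $x^v\star t_yz$ with $v,z\in W$ and $h(z)<1$.

Suppose $h(v)>1$. Let $\eta\in\inv(v)$ satisfy $f(\eta)=h(v)$, and put $\beta=-v^{-1}\eta$. Proposition \ref{prop:max} gives
\begin{equation}\label{eq:fold}
x^v\star t_yz=R_\beta(x^v)\star t_yz.
\end{equation}
If $\ell(x,\eta)\geq0$, then $R_\beta(x^v)\preceq x^{vs_\beta}$ by Lemma \ref{lem:LR}(b), and $vs_\beta<v$. So it suffices to consider generators for which $h(v)<1$, or $h(v)>1$ and $\ell(x,\eta)<0$.

(a) Here $h(v)<1$. Choose a shortest path from $v$ to $z$ that is down-up. By Lemma \ref{lem:h}, all its vertices $g$ satisfy $h(g)<1$. For an edge $g\to g'=gs_\alpha$ of this path, both $t_yg$ and $t_yg'$ are positive, so $\ell(t_yg',\alpha)=0$. By Lemma \ref{lem:LR}(b),
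\[x^v\star t_yg'=x^v\star L_\alpha(t_yg')\preceq x^v\star t_yg.\]
Hence $x^v\star t_yz\preceq x^v\star t_yv$, and the latter triple represents $xy$.

(b) Here $f(\gamma)>1$. If $\gamma\in\inv(v)$, then $h(v)>1$ and $\ell(x,\eta)<0$, which forces $\eta=\gamma$. So $R_\beta(x^v)$ represents $xr$, and \eqref{eq:fold} applies. If $\gamma\notin\inv(v)$, put $\alpha=v^{-1}\gamma\in\Phi^+$. Lemma \ref{lem:LR}(c) gives $x^v\preceq R_\alpha(x^{vs_\alpha})$, and this triple represents $xr$.
\end{proof}

\begin{proposition}\label{prop:principal}
For all $x,y\in\WT$, there are $x'\leq x$ and $y'\leq y$ with $D(x)\star D(y)=D(x'y')$.
\end{proposition}
\begin{proof}
Let $(u,\lambda,v)$ be a dominant representative of $y$. We use induction on $\ell(u)$. If $u=1$, apply Lemma \ref{lem:fold}(b) until case (a) is reached. The process stops, because $\ell(x)$ decreases, while $\ell(x)+\ell(y)$ bounds the lengths in the unchanged set $D(x)\star D(y)$ from above.

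Now let $su<u$ with $s\in S$. Then $(su,\lambda,v)$ is a dominant representative of $sy$, so $\ell(sy)=\ell(y)-1$ and $sy<y$. Consequently, every positive representative $(u_2,\lambda_2,v_2)$ of $y$ satisfies $su_2<u_2$. By Corollary \ref{cor:paths}(b),
\[(u_1,\lambda_1,v_1)\star(u_2,\lambda_2,v_2)=(u_1,\lambda_1,\min(v_1,sv_1))\star(su_2,\lambda_2,v_2).\]
By induction, we get
\[D(x)\star D(y)\subseteq D(\max(x,xs))\star D(sy)=D(x'y')\]
for some $x'\leq\max(x,xs)$ and $y'\leq sy$. Lemma \ref{lem:lifting} shows that $y',sy'\leq y$, and that $x'\leq x$ or $x's\leq x$. Since $x'y'=(x's)(sy')$, we conclude using \eqref{eq:incl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Proposition \ref{prop:principal}, $D(x_1)\star D(x_2)=D(z)$ for some $z$ in the set from (a). Let $z'$ be any element of that set. Then $D(z')\subseteq D(z)$ by \eqref{eq:incl}. By \eqref{eq:conv} and Lemma \ref{lem:P}, the dominant conjugates of the translation parts of $z$ and $z'$ lie in
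\[\conv(W\mu_1)+\conv(W\mu_2)\subseteq P(\mu_1^\dom+\mu_2^\dom).\]
So Proposition \ref{prop:key} gives $z'\leq z$. Thus $x_1\ast x_2=z$ exists, and
\begin{equation}\label{eq:Dprod}
D(x_1\ast x_2)=D(x_1)\star D(x_2).
\end{equation}
Associativity follows, because $D(x)$ determines $x$.

The right hand side of \eqref{eq:Dprod} is generated by the triples $x_1^{v_1}\star x_2^{v_2}$ with $v_i\in\LP(x_i)$. By \eqref{eq:starlength}, its elements of maximal length are those coming from minimizing pairs. On the other hand, these elements are the positive representatives of $z$. This proves (b).

Finally, let $t_i=x_i^{v_i}=(u_i,\lambda_i,v_i)$ for a minimizing pair. The triple $t=(v_1,\lambda_2-\wt(v_1\Rightarrow u_2),v_2)$ lies in $D(x_2)$, and $t_1\star t=t_1\star t_2$. By Lemma \ref{lem:descent}(c), some $x_2'\leq x_2$ has a representative $t'\succeq t$ with first entry $v_1$. Then $t_1\star t'\in D(z)$ lies above a triple of maximal length, so it equals $t_1\star t_2$. It represents $x_1x_2'$, hence $z=x_1x_2'$. The same argument with $(u_1,\lambda_1-\wt(v_1\Rightarrow u_2),u_2)\in D(x_1)$ gives $z=x_1'x_2$.
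\end{proof}

\subsection{Generic action}
The generic actions of \cite[Section 5.2]{Sch} are now defined for all of $\WT$, even though $\LP(x)$ may be infinite.

\begin{corollary}\label{cor:generic}
Let $x=w\varepsilon^\mu\in\WT$ and $u\in W$. Exactly one $v\in\LP(x)$ minimizes $d(u\Rightarrow wv)$, and exactly one, denoted $\rho_x^\vee(u)$, minimizes $d(v\Rightarrow u)$. In Theorem \ref{thm:bruhat}(3), one may take any $v\in\LP(x)$ and $v'=\rho_{x'}^\vee(v)$.
\end{corollary}
\begin{proof}
Let $\lambda$ be dominant and regular. The only positive representative of $y=\varepsilon^{u\lambda}$ is $t_0=(u,\lambda,u)$. By Theorem \ref{thm:C}, the classical parts of $y\ast x$ and $x\ast y$ are $uv^{-1}$ and $wvu^{-1}$ for the respective minimizers $v$. This proves uniqueness.

Moreover, $x\ast y$ has only one positive representative. So $x^{v''}\star t_0\preceq x^{\rho_x^\vee(u)}\star t_0$ for all $v''\in W$. If $t$ has last entry $u$, then $t\preceq x^{v''}$ is equivalent to $t\star t_0\preceq x^{v''}\star t_0$. Hence $t\in D(x)$ if and only if $t\preceq x^{\rho_x^\vee(u)}$. Apply this to $x'$.
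\end{proof}

\subsection{Products in the Hecke algebra}
We allow rational powers of $q$, and put $\xi=q^{1/2}-q^{-1/2}$. The Bernstein--Lusztig algebra \cite[Section 6]{BGR} has the basis $H_w\Theta^\lambda$ for $w\in W$ and $\lambda\in X_\ast$. The $H_w$ span the Hecke algebra of $W$, with $H_s^2=1+\xi H_s$. We have $\Theta^\lambda\Theta^{\lambda'}=\Theta^{\lambda+\lambda'}$ and
\[\Theta^\lambda H_s-H_s\Theta^{s\lambda}=\xi\,\frac{\Theta^\lambda-\Theta^{s\lambda}}{1-\Theta^{-\alpha^\vee}}\qquad(s=s_\alpha,\ \alpha\in\Delta).\]
The Kac--Moody affine Hecke algebra is the subalgebra spanned by the $H_w\Theta^\lambda$ with $\lambda\in\mathcal T$. Its standard basis $T_x=q^{\ell(x)/2}H_x$, $x\in\WT$, is characterized by
\[H_{\varepsilon^\lambda}=\Theta^\lambda\ \ (\lambda\text{ dominant}),\qquad H_{xs}=H_xH_s\ \ (x<xs),\qquad H_{sx}=H_sH_x\ \ (x<sx),\]
see \cite[Theorem 3.1]{Mut}, \cite[Proposition 4.1]{BGR} and \cite[Section 2]{MP}. It follows that $H_x=H_u\Theta^\lambda H_v^{-1}$ for a dominant representative $(u,\lambda,v)$ of $x$.

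The translation $\pi^\mu$ of \cite{MP} is our $\varepsilon^{-\mu}$. One passes between the two conventions by $x\mapsto x^{-1}$ and the anti-involution fixing all $H_s$ and $\Theta^\lambda$. This does not affect Theorem \ref{thm:D}.

Fix a total order on $\Inv(y^{-1})$. An \emph{$x$-chain} is an increasing sequence $a_1,\dots,a_k$ in $\Inv(y^{-1})$, with $k\geq0$, such that $a_j\in\Inv(xr_{a_1}\cdots r_{a_{j-1}})$ for all $j$. Its \emph{end} and its \emph{defect} are
\[z=xr_{a_1}\cdots r_{a_k}y,\qquad m=\tfrac12\bigl(\ell(x)+\ell(y)-\ell(z)-k\bigr).\]
Straight from the definition of the Bruhat order, we have
\begin{equation}\label{eq:up}
a\in\Inv(x)\cap\Inv(y^{-1})\implies xy<xr_ay.
\end{equation}

\begin{proposition}\label{prop:chains}
For each $y\in\WT$, there is a total order on $\Inv(y^{-1})$ with the following properties for all $x\in\WT$.
\begin{enumerate}[(a)]
\item $N=N(x,y):=\#(\Inv(x)\cap\Inv(y^{-1}))$ is finite, and $\ell(xy)=\ell(x)+\ell(y)-2N$.
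\item There are at most $2^N$ $x$-chains, and $H_xH_y=\sum\xi^kH_z$, summed over all $x$-chains.
\item All defects lie in $\Z_{\geq0}$. Exactly one $x$-chain has defect $0$, and its end is $x\ast y$.
\end{enumerate}
\end{proposition}
Part (a) is due to Muthiah and Pusk\'as \cite{MP}, and is recovered along the way. The proof moves a point along a segment, so we first attach Hecke algebra elements to points.

For $\alpha\in\Delta$, $s=s_\alpha$ and $n\in\Z$, put
\[G_\alpha(n)=H_s+\xi\,\frac{\Theta^{n\alpha^\vee}-1}{1-\Theta^{-\alpha^\vee}}.\]
Then $G_\alpha(0)=H_s$ and $G_\alpha(-1)=H_s^{-1}$. Moreover,
\begin{equation}\label{eq:G}
G_\alpha(n)-G_\alpha(n-1)=\xi\Theta^{n\alpha^\vee},\qquad\Theta^\lambda G_\alpha(n)=G_\alpha(n+\pair\lambda\alpha)\Theta^{s\lambda}.
\end{equation}
The group $W\ltimes X_\ast$ acts on $X_\ast\otimes\F$ by $w\varepsilon^\nu p=w(p+\nu)$. Call $p$ \emph{generic} if, for each $\alpha\in\Phi$, there is an integer $n_p(\alpha)$ with $n_p(\alpha)<\pair p\alpha<n_p(\alpha)+1$. To a gallery $u_0,u_1,\dots,u_l$ in $W$ with $u_j=u_{j-1}s_{\alpha_j}$ and $\alpha_j\in\Delta$, we attach the product
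\[\tau_p=G_{\alpha_1}(n_p(u_0\alpha_1))\cdots G_{\alpha_l}(n_p(u_{l-1}\alpha_l)).\]

\begin{lemma}\label{lem:tau}
This product depends only on $p$ and the endpoints $u=u_0$, $v=u_l$. We denote it by $\tau_p(u,v)$. If $n_p=-\Phi^-$, it equals $H_u^{-1}H_v$. For $g=w\varepsilon^\nu$, we have
\[\tau_{gp}(wu,wv)=\Theta^{u^{-1}\nu}\,\tau_p(u,v)\,\Theta^{-v^{-1}\nu}.\]
\end{lemma}
\begin{proof}
The last two claims hold for each individual gallery, by \eqref{eq:G}. By the Coxeter presentation, it remains to show that $\tau_p=1$ for closed galleries in a coset $uW_J$, where $J\subseteq\Delta$ and $W_J$ is finite of rank at most two. By the last claim, we may assume $u=1$. Then only the restriction of $n_p$ to the finite root system $\Phi_J$ matters, and this restriction describes an alcove of $\Phi_J$. The group $W_J\ltimes\Z\Phi_J^\vee$ acts transitively on these alcoves. So we may assume $n_p=-\Phi^-$ on $\Phi_J$, and then $\tau_p=1$.
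\end{proof}

For $x=w\varepsilon^\mu\in\WT$ and a generic dominant point $p$, put
\[\ell_p(x,\alpha)=\pair\mu\alpha+n_p(\alpha)+\Phi^-(w\alpha)=n_{xp}(w\alpha)+\Phi^-(w\alpha).\]
This is an odd function of $\alpha$. Call $v\in W$ \emph{$p$-positive} for $x$ if $\ell_p(x,\cdot)\geq0$ on $v\Phi^+$. Such elements exist: $\mu+p$ is negative on only finitely many positive roots, so we can make $v^{-1}(\mu+p)$ dominant. For $p$-positive $v$, define
\[E_p(x)=H_{wv}\,\Theta^{v^{-1}\mu}\,\tau_p(v,1).\]

This does not depend on $v$. Indeed, $\ell_p(x,\cdot)$ vanishes on all roots crossed by a minimal gallery between two $p$-positive elements. If $\alpha\in\Delta$ and $\ell_p(x,v\alpha)=0$, then \eqref{eq:G} gives, for $x^v=(u,\lambda,v)$,
\[H_u\Theta^\lambda\tau_p(v,vs_\alpha)=H_uG_\alpha(-\Phi^-(u\alpha))\Theta^{s_\alpha\lambda}=H_{us_\alpha}\Theta^{s_\alpha\lambda}.\]

If $n_p=-\Phi^-$, the $p$-positive elements are those of $\LP(x)$. A dominant representative then shows that $E_p(x)=H_x$. In particular, $H_x=H_u\Theta^\lambda H_v^{-1}$ for every positive representative $(u,\lambda,v)$ of $x$.

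\begin{proof}[Proof of Proposition \ref{prop:chains}]
In Steps 1 to 4, we assume Situation \ref{sit}. Then $p_y=y(\epsilon c)$, and
\[\Inv(y^{-1})=\{(-\eta,k)\mid\eta\in\Phi^+,\ 1\leq k<f(\eta)\}.\]
We order this set by the \emph{time} $k/f(\eta)$. The times are pairwise distinct, since $f$ is injective. For every other $\theta\in\F$ with $0<\theta\leq1$, the point $\theta p_y$ is generic and dominant, and we abbreviate it by $\theta$ in subscripts. For $a\in\Inv(y^{-1})$, let $a^\pm$ be the time of $a$ plus or minus $\epsilon'$. Note that $N$ is finite by \eqref{eq:inv}.

\textbf{Step 1.} We have $E_{\epsilon'}(x)=H_x$ and $E_1(x)H_y=H_{xy}$. The first identity was just shown. For the second, let $v$ be $p_y$-positive for $x$. Then $(wv,v^{-1}\mu+v^{-1}\lambda_y,v_yv)$ is a positive representative of $xy$. By Lemma \ref{lem:tau},
\[\tau_{p_y}(v,1)=\Theta^{v^{-1}\lambda_y}H_{v_yv}^{-1}H_{v_y}\Theta^{-\lambda_y}.\]
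Since $H_y=\Theta^{\lambda_y}H_{v_y}^{-1}$, the claim follows.

\textbf{Step 2.} If no element of $\Inv(x)$ has its time between $\theta<\theta'$, then $E_\theta(x)=E_{\theta'}(x)$. To see this, let $\eta\in\Phi^+$. The value $\ell_\theta(x,\eta)$ increases by one at the time of each $(-\eta,k)$. By \eqref{eq:inv}, this affine root lies in $\Inv(x)$ exactly if the value is negative before the increase. So the value is constant from $\theta$ to $\theta'$ if it is negative at $\theta$, or non-positive at $\theta'$. Hence an element $v$ that is positive at time $\theta'$ is also positive at time $\theta$, and $n_\theta=n_{\theta'}$ on $\inv(v)$. Thus $\tau_\theta(v,1)=\tau_{\theta'}(v,1)$.

\textbf{Step 3.} For $a=(-\gamma,k)\in\Inv(x)\cap\Inv(y^{-1})$, we claim that
\begin{equation}\label{eq:cross}
E_{a^-}(x)=E_{a^+}(x)+\xi E_{a^+}(xr_a).
\end{equation}
At the time of $a$, our point lies on the wall of $a$ and on no other wall. Therefore $n_{r_a(a^-p_y)}=n_{a^+}$. Let $v$ be positive for $x$ at time $a^-$. Since $\ell_{a^-}(x,\gamma)<0$, we have $\gamma\in\inv(v)$. At time $a^+$, the element $v$ is still positive for $x$, and $s_\gamma v$ is positive for $xr_a$.

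A minimal gallery from $v$ to $1$ crosses $\gamma$ once, in a step $u,us_\alpha$ with $u\alpha=-\gamma$. Between $a^-$ and $a^+$, only the factor of this step changes, namely from $G_\alpha(-k)$ to $G_\alpha(-k-1)$. By \eqref{eq:G}, and by Lemma \ref{lem:tau} with $g=r_a$,
\[\tau_{a^-}(v,1)-\tau_{a^+}(v,1)=\xi\,\tau_{a^-}(v,u)\,\Theta^{-k\alpha^\vee}\tau_{a^+}(us_\alpha,1)=\xi\,\Theta^{kv^{-1}\gamma^\vee}\tau_{a^+}(s_\gamma v,1).\]
As $(xr_a)^{s_\gamma v}=(wv,v^{-1}\mu+kv^{-1}\gamma^\vee,s_\gamma v)$, this proves \eqref{eq:cross}.

\textbf{Step 4.} The character $H_s\mapsto q^{1/2}$, $\Theta^\lambda\mapsto q^{\pair\lambda\rho}$ sends $G_\alpha(n)$ to $q^{n+1/2}$. So it sends $E_\theta(x)H_y$ to a monomial $q^{e_\theta(x)/2}$. By Step 1, $e_{\epsilon'}(x)=\ell(x)+\ell(y)$ and $e_1(x)=\ell(xy)$. In Step 3, we have $e_{a^+}(x)=e_{a^-}(x)-2$, and then \eqref{eq:cross} forces
\begin{equation}\label{eq:e}
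e_{a^+}(xr_a)=e_{a^-}(x)-1.
\end{equation}
Let $N_\theta(x)$ count the elements of $\Inv(x)\cap\Inv(y^{-1})$ later than $\theta$. Then $e_\theta(x)=\ell(xy)+2N_\theta(x)$, which proves (a). Together with \eqref{eq:e} and $\ell(xr_ay)>\ell(xy)$, it also shows that $N_{a^+}(xr_a)<N_{a^-}(x)$.

We now use induction on $N_\theta(x)$, applying \eqref{eq:cross} to the first $a\in\Inv(x)$ later than $\theta$. It shows that $E_\theta(x)H_y$ is the sum of $\xi^kH_z$ over the $x$-chains later than $\theta$, and that there are at most $2^{N_\theta(x)}$ of them. It also shows that $\frac12(e_\theta(x)-\ell(z)-k)$ counts how often the first summand of \eqref{eq:cross} is chosen. For $\theta=\epsilon'$, we get (b) and (c), except for the end of the chain of defect $0$.

We determine this end by induction on $N$. If $N=0$, it is $xy$, which equals $x\ast y$ by Lemma \ref{lem:fold}(a) and \eqref{eq:Dprod}. Otherwise, the first element of $\Inv(x)\cap\Inv(y^{-1})$ is the root $a=(-\gamma,1)$ of Lemma \ref{lem:fold}(b), so $(xr_a)\ast y=x\ast y$. By \eqref{eq:e},
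\[e_{a^+}(xr_a)=\ell(x)+\ell(y)-1\geq\ell(xr_a)+\ell(y)=e_{\epsilon'}(xr_a).\]
So no element of $\Inv(xr_a)$ is earlier than $a^+$, and $N(xr_a,y)<N$. The $x$-chain of defect $0$ therefore consists of $a$, followed by the $xr_a$-chain of defect $0$. Its end is $(xr_a)\ast y=x\ast y$.

\textbf{Step 5.} For general $y$, we use induction on the length of the first entry of a dominant representative. Write $y=sy'$ with $s=s_\alpha\in S$ and $y'<y$, where the proposition is known for $y'$. Then $\Inv(y^{-1})=\{(\alpha,0)\}\sqcup s\Inv((y')^{-1})$. We put $(\alpha,0)$ first and keep the order on the rest. The $x$-chains avoiding $(\alpha,0)$ correspond to the $xs$-chains for $y'$, with the same ends.

If $xs>x$, there are no other chains. All claims follow from $H_xH_y=H_{xs}H_{y'}$, $N(xs,y')=N$ and $x\ast y=(xs)\ast y'$.

If $xs<x$, the remaining chains correspond to the $x$-chains for $y'$, again with the same ends. This matches the identity $H_xH_y=H_{xs}H_{y'}+\xi H_xH_{y'}$. We have $N(xs,y')=N-1$, which gives (a). Since $xy'=xsy>xy$ by \eqref{eq:up}, part (a) gives $N(x,y')\leq N-1$, and (b) follows. Defects increase by one in the first family and are unchanged in the second. As $x\ast y=(x\ast s)\ast y'=x\ast y'$, we obtain (c).
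\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
In terms of the standard basis, Proposition \ref{prop:chains}(b) reads
\[T_xT_y=\sum_{x\text{-chains}}q^m(q-1)^k\,T_z.\]
So the coefficients lie in $\Z_{\geq0}[q-1]$, and there is no cancellation. Every end has the form $x'y$ with $x'\leq x$, so it is $\leq x\ast y$. By \eqref{eq:up}, the end of a non-empty chain is $>xy$. This proves (a).

Modulo $q$, only the chain of defect $0$ survives, and it has $k=\ell(x)+\ell(y)-\ell(x\ast y)$. This proves (b).

The empty chain has end $xy$ and defect $N$. Each $a\in\Inv(x)\cap\Inv(y^{-1})$ forms a chain with end $xr_ay$, and there are at most $2^N$ chains in total. If $N=1$, the unique non-empty chain must be the one of defect $0$. This proves (c).
\end{proof}

\end{document}
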